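\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\M{\mathbb M}
\def\1{{\bf 1}}
\def\h{\mathfrak h}
\def\wt{{\rm wt}\,}
\def\tr{{\rm tr}}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof: \,}}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the $C_2$-algebra of the moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Zhu's Poisson algebra $V/C_2(V)$ for the moonshine vertex
operator algebra and for the Leech lattice vertex operator algebra. In both
cases it vanishes above weight $4$. The dimensions are $864299971$ and
$859577355$. For the moonshine vertex operator algebra we also find the action
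of the monster, a minimal set of generators, the Poisson center and the
Poisson traces.
\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Z} attached two algebras to a vertex operator algebra $V$. The
associative algebra $A(V)$ classifies the irreducible modules. The Poisson
algebra $R(V)=V/C_2(V)$ controls the strong generators of $V$ and the
differential equations for its trace functions. There is a surjection
$R(V)\to{\rm gr}\,A(V)$. Gaberdiel and Gannon \cite{GG} raised the problem of
computing $R(V)$ for rational $V$ and of understanding the kernel of this map.

The kernel is zero for many affine vertex operator algebras \cite{GG},
\cite{FFL}, and for all classically free ones \cite{SZ}. It is nilpotent when
$V$ is simple, rational, finitely strongly generated and of CFT type
\cite{DGRZ}. These results do not give the size of $R(V)$ when $V$ is
holomorphic. In that case $A(V)=\C$, and the kernel is the whole augmentation
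ideal. For the $E_8$ lattice one has $\dim R(V)=4124$ \cite{GG}.

For the moonshine vertex operator algebra $V^\natural$ of \cite{FLM}, the
algebra $R(V^\natural)$ is known to be finite dimensional \cite{DLM}. The cube
of the Virasoro element vanishes in it \cite{G}, \cite{GK}, and $V^\natural$
is not classically free \cite{SZ}. As far as we know, neither the dimension
nor the top degree of $R(V^\natural)$ has been determined. We solve this
problem here. Let $\chi_1,\chi_2,\chi_3,\chi_4$ be the irreducible modules for
the monster $\M$ of dimensions $1$, $196883$, $21296876$, $842609326$.

\begin{thmm}\label{mt1}
Let $R=\bigoplus_n R_n$ be the Poisson algebra $R(V^\natural)$.

(a) $R_n=0$ for $n\geq5$. As $\M$-modules,
$$R_0=\chi_1,\quad R_1=0,\quad R_2=\chi_1\oplus\chi_2,\quad R_3=\chi_3,\quad
R_4=\chi_1\oplus\chi_2\oplus\chi_4.$$
In particular, $\dim R=864299971$.

(b) $R_4=R_2R_2$ and $R_3=\{R_2,R_2\}$. A minimal homogeneous set of strong
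generators of $V^\natural$ consists of $196884$ vectors of weight $2$ and
$21296876$ vectors of weight $3$.

(c) $\{R_2,R_3\}=\chi_2\oplus\chi_4$. The Poisson center of $R$ is
$R_0\oplus\C\bar\omega\oplus R_4$, and $\dim R/\{R,R\}=196886$.
\end{thmm}

The Leech lattice $\Lambda$ behaves in the same way.

\begin{thmm}\label{mt2}
The graded dimension of $R(V_\Lambda)$ is
$$1+24q+196860q^2+21296600q^3+838083870q^4.$$
In particular, $\dim R(V_\Lambda)=859577355$.
\end{thmm}

We now discuss the earlier work which is closest to the proofs. Our main tool
is a list of traces on the Griess algebra $V^\natural_2$. The first entry in
the list is Norton's trace formula, which Matsuo \cite{M} derived from the
vertex operators. The use of the absence of cusp forms of weight below $12$ to
compute such traces goes back to \cite{DM} and \cite{H}. The primary vectors
of small weight were compared with $V^\natural_2\otimes V^\natural_2$ by Tuite
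\cite{T}. The normally ordered product $S^2V^\natural_2\to V^\natural_4$ is
analyzed in \cite[Proposition 4.3]{DJJR}, and the equality $R_4=R_2R_2$ also
follows from that result. The description of $R(V_L)$ by powers of linear
forms is due to \cite{GG}. The main new point is the vanishing of
$R(V^\natural)$ in weights $5$ and $6$.

The strategy for Theorem \ref{mt1} is to study the orthogonal complement of
$C_2(V^\natural)$. A vector of weight $N$ in this complement has no nonzero
matrix coefficient between weights $i$ and $j$ when $i+j<N$. For primary
vectors of weight at most $6$, certain sums of products of these coefficients
can be read off from the $J$-function and five related modular forms. These
sums are not zero. This excludes primary vectors of weights $5$ and $6$. The
Virasoro descendants are excluded by three small linear systems. All higher
weights are then settled at once, because $V^\natural$ is generated by
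$V^\natural_2$. For Theorem \ref{mt2}, the spherical designs in the Leech
lattice take the place of the trace formulas.

Our arguments use the absence of roots in an essential way. They do not
determine $R(V)$ for the other holomorphic vertex operator algebras of central
charge $24$.

\section{Notations}

All vertex operator algebras are over $\C$ and of CFT type, that is,
$V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\1$. We use the following symbols.

\bigskip

$u_n$ : the modes in $Y(u,z)=\sum_n u_nz^{-n-1}$;

$u(m)$ : the mode $u_{\wt u-1+m}$, which lowers weights by $m$;

$o(u)$ : the mode $u(0)$, extended linearly in $u$;

$C_2(V)$ : the span of all $a_{-2}b$ with $a,b\in V$;

$\bar a$ : the image of $a$ in $R(V)$; here $\bar a\bar b=\overline{a_{-1}b}$
and $\{\bar a,\bar b\}=\overline{a_0b}$;

$P_h$ : the space of primary vectors of weight $h$;

$K$, $K_N$ : see Section 3;

$E_k$ : the Eisenstein series of weight $k$ with constant term $1$;

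$J$ : the function $q^{-1}+196884q+\cdots$, and $\theta=q\frac{d}{dq}$;

$\chi_i$ : the irreducible $\M$-modules, in order of increasing dimension.

\section{The $C_2$-algebra and its dual}

Recall from \cite{Z} that $C_2(V)$ contains $L(-1)V$ and $a_{-n}V$ for
$n\geq2$, and is stable under every $a_{-1}$. A set $S$ of homogeneous vectors
of positive weight {\em strongly generates} $V$ if $V$ equals
$$W(S):={\rm span}\{a^1_{-n_1}\cdots a^r_{-n_r}\1\mid
r\geq 0,\ a^i\in S,\ n_i\geq1\}.$$
We need the following consequence of Li's work \cite{L} on the standard
decreasing filtration of $V$.

\begin{thm}\label{li}
The set $S$ strongly generates $V$ if and only if its image generates the
commutative algebra $R(V)$. In this case $C_2(V)$ is the sum of the spaces
$a_{-n}V$ with $a\in S$ and $n\geq2$.
\end{thm}

The next lemma is also standard.

\begin{lem}\label{closed}
Suppose that $S$ generates $V$ and that $a_jb\in W(S)$ for all $a,b\in S$ and
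$j\geq0$. Then $S$ strongly generates $V$.
\end{lem}

\pf The space $V$ is spanned by the words $a^1_{m_1}\cdots a^r_{m_r}\1$ with
$a^i\in S$ and $m_i\in\Z$. We show by induction on $\ell=\sum\wt a^i$ that each
word lies in $W(S)$.

A commutator $[a_m,b_n]$ is a combination of modes of the vectors $a_jb$ with
$j\geq0$. These vectors lie in $W(S)$ and have weight less than
$\wt a+\wt b$. By the iterate formula, their modes act on any given vector as
finite sums of products of modes of elements of $S$, where the weights of these
elements add up to less than $\wt a+\wt b$. So the factors of a word can be
permuted modulo words with smaller $\ell$. If some $m_i\geq0$, we move that
factor to the right, where it kills $\1$. Otherwise the word already lies in
$W(S)$. \qed

\medskip

In the rest of this section $V$ has a nondegenerate invariant bilinear form
with $(\1,\1)=1$. Set
$$K=C_2(V)^\perp=\bigoplus_NK_N.$$
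The form identifies $K_N$ with the dual of $R(V)_N$.

\begin{lem}\label{dual}
(a) $L(1)K=L(3)K=0$ and $L(2)K\subset K$.

(b) Let $u\in K_N$, $x\in V_i$ and $y\in V_j$. If $i+j<N$, then
$(x,Y(u,z)y)=0$.

(c) Let $u\in V_N$, $x\in V_i$ and $y\in V_j$. If $L(1)x=L(1)y=0$ and
$(y_{i+j-N-1}x,u)=0$, then $(x,Y(u,z)y)=0$.
\end{lem}

\pf The images of $L(-1)$ and $L(-3)=\omega_{-2}$ lie in $C_2(V)$, and
$L(-2)=\omega_{-1}$ preserves $C_2(V)$. Taking adjoints gives (a).

By skew symmetry and invariance,
\begin{align*}
(x,Y(u,z)y)&=(e^{zL(1)}x,Y(y,-z)u)\\
&=\big(Y(e^{-zL(1)}(-z^{-2})^{L(0)}y,-z^{-1})e^{zL(1)}x,\,u\big).
\end{align*}
The coefficients on the right are combinations of the numbers
$\big((L(1)^sy)_kL(1)^tx,u\big)$ with $s,t\geq0$ and $k=i+j-s-t-N-1$. If
$i+j<N$, then $k\leq-2$, and this gives (b). In (c) only $s=t=0$ occurs. \qed

\begin{lem}\label{ward}
Let $x\in P_i$ and $y\in P_j$, and put $\varphi(w)=(x,Y(w,z)y)|_{z=1}$. Then
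for homogeneous $w$ and $n\geq1$,
$$\varphi(L(-n)w)=(-1)^n(nj+\wt w-i)\,\varphi(w).$$
\end{lem}

\pf This is the usual Ward identity. Since $(x,Y(w,z)y)$ is a multiple of
$z^{i-j-\wt w}$, the case $n=1$ follows by differentiation.

For $n\geq2$, apply the Jacobi identity to $\omega$ and the rational function
$\zeta(\zeta-1)^{1-n}$. As $x$ and $y$ are primary, the contribution at
$\zeta=0$ comes only from $L(0)y$. The contribution at infinity comes only
from $L(0)x$, and it occurs only for $n=2$. This gives
$$\varphi(L(-n)w)+\varphi(L(1-n)w)=\big((-1)^nj+\delta_{n,2}\,i\big)\varphi(w)
-\delta_{n,2}\,\varepsilon,$$
where $\varepsilon$ corrects for the order at infinity. For $n=2$ the function
$\zeta(\zeta-1)^{-1}$ is bounded at infinity, so only the operators $L(m)$ with
$m\leq-1$ occur there, and their adjoints kill $x$. Thus
$\varepsilon=i\varphi(w)$, and for all $n\geq2$ we have
$$\varphi(L(-n)w)+\varphi(L(1-n)w)=(-1)^nj\,\varphi(w).$$
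The formula follows by induction on $n$. \qed

\section{The moonshine vertex operator algebra $V^\natural$}

In this section $V=V^\natural$. We first collect the known results which we
use. Write
$$Y[u,z]=Y(e^{zL(0)}u,e^z-1)=\sum_nu[n]z^{-n-1}$$
for Zhu's second vertex operator structure, and $V=\bigoplus_kV_{[k]}$ for its
grading. Then $P_N\subset V_{[N]}$. Put $Z(v)=\tr_V\,o(v)q^{L(0)-1}$.

\begin{thm}\label{known}
(a) {\rm\cite{FLM}} $V$ has central charge $24$, $V_1=0$, and $V$ is generated
by $V_2$. It has a nondegenerate $\M$-invariant invariant bilinear form. It is
a unitary Virasoro module, so it is the direct sum of the Virasoro submodules
$V\<h\>$ generated by the $P_h$.

(b) {\rm\cite{CN}, \cite{B}, \cite{HL}} As $\M$-modules,
$$P_0=\chi_1,\quad P_2=\chi_2,\quad P_3=\chi_3,\quad P_4=\chi_4,\quad
P_5=\chi_6,\quad P_6=\chi_5\oplus\chi_7.$$

(c) {\rm\cite{Z}, \cite{DM}} If $v\in V_{[k]}$, then $Z(v)$ is a modular form
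of weight $k$ for $SL_2(\Z)$, holomorphic except for at most a simple pole at
the cusp.

(d) {\rm\cite{Z}} For homogeneous $u,w$ and $m\in\Z$,
\begin{equation}\label{comm}
[u(m),w(-m)]=\sum_{j\geq0}\frac{m^j}{j!}\,o(u[j]w),
\end{equation}
\begin{equation}\label{rec}
\tr_V\,o(u)o(w)q^{L(0)-1}
=Z(u[-1]w)+\sum_{r\geq1}\frac{B_{2r}}{(2r)!}E_{2r}\,Z(u[2r-1]w),
\end{equation}
where $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers.
\end{thm}

For $k=0,2,\dots,10$ there is a modular form of weight $k$, holomorphic on the
upper half plane, with expansion $g_k=q^{-1}+0+b_kq+\cdots$. It is unique,
since there are no cusp forms of weight below $12$. Explicitly,
$$\begin{array}{c|c|r}
k&g_k&b_k\\ \hline
0&J&196884\\
2&-\theta J&-196884\\
4&E_4(J-240)&141444\\
6&E_6(J+504)&-73764\\
8&E_8(J-480)&28404\\
10&E_{10}(J+264)&-8244
\end{array}$$

For $u,w\in P_N$ define $\<u,w\>$ by $u(N)w=\<u,w\>\1$. Then
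$\<u,w\>=(-1)^N(u,w)$, and this form is nondegenerate on $P_N$.

\begin{prop}\label{traces}
Let $u,w\in P_N$.

(a) For $N=2,3,4,5$ we have $\tr_{V_2}\,o(u)o(w)=s_N\<u,w\>$, where
$$s_2=4620,\qquad s_3=564,\qquad s_4=54,\qquad s_5=4.$$

(b) For $N=4,6$ we have $\tr_{V_2}\,u(1)w(-1)=t_N\<u,w\>$, where
$$t_4=2488,\qquad t_6=36.$$
\end{prop}

\pf Let $2\leq N\leq6$. Define numbers $a_k$, for even $k$, by
$$\binom{m+N-1}{2N-1}=\frac{m(m^2-1)\cdots(m^2-(N-1)^2)}{(2N-1)!}
=\sum_{k}a_km^{2N-1-k}.$$
The operator $[u(m),w(-m)]$ acts on $\1$ as $\<u,w\>$ times this polynomial.

For $0\leq k\leq2N-1$ put
$$f_k=\frac{Z(u[2N-1-k]w)}{(2N-1-k)!}.$$
By Theorem \ref{known}(c), $f_k$ is modular of weight $k\leq11$. So it vanishes
for odd $k$. For even $k$, its coefficient of $q^{-1}$ is $a_k\<u,w\>$ by
(\ref{comm}), and its constant term is zero because $V_1=0$. Hence
\begin{equation}\label{fk}
f_k=a_k\<u,w\>g_k.
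\end{equation}

Now take the trace of (\ref{comm}) on $V_2$ with $m=1$. Since
$u(1)V_2\subset V_1=0$, we obtain
$$\tr_{V_2}\,u(1)w(-1)=\<u,w\>\sum_ka_kb_k.$$
For $N=4$ and $N=6$ the sums are
\begin{align*}
\frac{b_0-14b_2+49b_4-36b_6}{7!}&=\frac{12539520}{5040}=2488,\\
\frac{b_0-55b_2+1023b_4-7645b_6+21076b_8-14400b_{10}}{11!}
&=\frac{1437004800}{39916800}=36.
\end{align*}
This proves (b).

For (a), let $N\leq5$ and $k=2N-2$. Denote the left side of (\ref{rec}) by
$F$. By (\ref{rec}), the series $F-\frac1{12}E_2f_k$ is modular of weight
$k+2$. So is the Serre derivative $\theta g_k-\frac k{12}E_2g_k$. Using
(\ref{fk}) we see that
$$F-\frac{a_k\<u,w\>}{k}\,(\theta g_k+g_{k+2})$$
is modular of weight $k+2\leq10$. We have $F=O(q)$, because $o(w)\1=0$ and
$V_1=0$. Also $\theta g_k+g_{k+2}=(b_k+b_{k+2})q+\cdots$. So the displayed
form is a cusp form, and it must be zero. Thus $s_N=a_k(b_k+b_{k+2})/k$.

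For $N=2,3,4,5$ the values of $a_k$ are $-\frac16$, $\frac1{30}$,
$-\frac1{140}$, $\frac1{630}$. The values of $(b_k+b_{k+2})/k$ are $-27720$,
$16920$, $-7560$, $2520$. This gives (a). \qed

\begin{rem}{\rm
The value $s_2=4620$ is Norton's formula (see \cite{M}). The value $s_4=54$
agrees with \cite[Proposition 4.3]{DJJR}, where it is obtained by a different
method.}
\end{rem}

\begin{lem}\label{nonzero}
Let $0\neq v\in P_h$ with $h\in\{0,2,3,4\}$. Then $(x,o(v)y)\neq0$ for some
$x,y\in P_2$.
\end{lem}

\pf This is clear for $h=0$. For $h>0$ we write the zero modes in block form
with respect to the orthogonal sum $V_2=\C\omega\oplus P_2$.

Let $w\in P_h$. By skew symmetry $o(w)\omega$ lies in $V\<h\>$, so it is zero
for $h=3,4$. The adjoint of $o(w)$ is $\pm o(w)$. Hence for $h=3,4$ only the
$P_2$-block of $o(v)$ can be nonzero, and it is nonzero by Proposition
\ref{traces}(a).

For $h=2$ we have $o(w)\omega=2w$. For $y\in P_2$, the component of $o(w)y$
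along $\omega$ is $\frac16(w,y)\omega$. If the $P_2$-block of $o(v)$ were zero,
we would get $\tr_{V_2}\,o(v)o(w)=\frac23(v,w)$ for all $w\in P_2$. This
contradicts $s_2=4620$. \qed

\medskip

We can now prove the key result.

\begin{thm}\label{vanish}
$K_5=K_6=0$.
\end{thm}

\pf Let $N=5$ or $6$. The space $K_N$ is an $\M$-submodule of $V_N$. By
Theorem \ref{known}(b), the modules $V\<h\>$ with $h\leq6$ have pairwise no
common irreducible constituent. So $K_N$ is the sum of its intersections with
the $V\<h\>$. Suppose that $0\neq u\in K_N\cap V\<h\>$. By Lemma \ref{dual}(b),
\begin{equation}\label{zero}
o(u)V_2=0,\qquad\text{and}\qquad u(1)V_3=0\ \text{ if }N=6.
\end{equation}

Take the largest $i$ with $L(2)^iu\neq0$. By Lemma \ref{dual}(a) this vector
is killed by $L(1)$ and $L(2)$. So it is primary and has weight $h$. Hence
$N-h$ is even.

\medskip

\noindent{\bf Case 1.} $N=h$. Choose $w\in P_N$ with $\<u,w\>\neq0$. Then
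(\ref{zero}) contradicts $s_5=4$ if $N=5$, and $t_6=36$ if $N=6$.

\medskip

In each of the remaining cases we show that the equations $L(1)u=L(3)u=0$
force $u=Dv$, where $0\neq v\in P_h$ and $D$ is an explicit polynomial in the
$L(-n)$. Here we use that $V\<h\>$ is a sum of Verma modules for $h>0$, and is
the universal vacuum module for $h=0$. By Lemma \ref{ward} with $i=j=2$, there
is a number $\lambda$ such that
$$(x,o(u)y)=\lambda\,(x,o(v)y)\qquad\text{for all }x,y\in P_2.$$
By Lemma \ref{nonzero} and (\ref{zero}), it is enough to check that
$\lambda\neq0$.

\medskip

\noindent{\bf Case 2.} $N-h=2$, so $h=3$ or $4$. The equation $L(1)u=0$ gives
\begin{equation}\label{level2}
D=L(-2)-\frac{3}{2(2h+1)}L(-1)^2.
\end{equation}
Thus $\lambda=h+2-\frac{3h(h+1)}{2(2h+1)}$. This equals $\frac{17}7$ for $h=3$
and $\frac83$ for $h=4$.

\medskip

\noindent{\bf Case 3.} $N=6$ and $h=2$. Consider
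$$D=d_1L(-4)+d_2L(-3)L(-1)+d_3L(-2)^2+d_4L(-2)L(-1)^2+d_5L(-1)^4.$$
The coefficients of $L(-3)v$, $L(-2)L(-1)v$ and $L(-1)^3v$ in $L(1)Dv$, and the
coefficient of $L(-1)v$ in $L(3)Dv$, give the system
$$5d_1+4d_2+3d_3=0,\qquad 4d_2+6d_3+10d_4=0,\qquad 3d_4+28d_5=0,$$
$$7d_1+66d_2+15d_3+50d_4+216d_5=0.$$
Its solutions are the multiples of $(11916,-1860,-17380,11172,-1197)$. For
this vector,
$$\lambda=8d_1+14d_2+24d_3+36d_4+120d_5=-89280.$$

\medskip

\noindent{\bf Case 4.} $N=6$ and $h=0$. Consider
$$D=d_1L(-6)+d_2L(-4)L(-2)+d_3L(-3)^2+d_4L(-2)^3.$$
The coefficients of $L(-5)\1$ and $L(-3)L(-2)\1$ in $L(1)D\1$, and the
coefficient of $L(-3)\1$ in $L(3)D\1$, give the system
$$7d_1+4d_3+6d_4=0,\qquad 5d_2+8d_3+9d_4=0,$$
$$9d_1+7d_2+114d_3+15d_4=0.$$
Its solutions are the multiples of $(-1518,-3225,93,1709)$. For this vector,
$$\lambda=10d_1+16d_2+28d_3+48d_4=17856.$$

Every case leads to a contradiction, so $K_N=0$. \qed

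\section{Lattice vertex operator algebras}

Let $L$ be a positive definite even lattice and $\h=\C\otimes L$. The algebra
$R(V_L)$ is graded by $L$, and we write $R(V_L)^\alpha$ for the component of
degree $\alpha$. The following description is from \cite{GG}. We include the
short proof.

\begin{lem}\label{lattice}
For $\alpha,\beta\in L$ put
$m(\alpha,\beta)=\max\{0,\,1+(\beta,\beta)-(\alpha,\beta)\}$. Let $I_\alpha$ be
the ideal of the symmetric algebra $S(\h)$ generated by the powers
$\beta^{m(\alpha,\beta)}$ with $0\neq\beta\in L$. Then
$$R(V_L)^\alpha\cong S(\h)/I_\alpha,$$
where $S^d(\h)$ has weight $d+\frac12(\alpha,\alpha)$.
\end{lem}

\pf The space $\h$ and the vectors $e^\beta$ with $\beta\neq0$ strongly
generate $V_L$. By Theorem \ref{li}, $C_2(V_L)$ is the sum of the spaces
$a_{-n}V_L$ and $e^\beta_{-n}V_L$ with $a\in\h$, $\beta\neq0$ and $n\geq2$. The
quotient of $V_L$ by the spaces of the first kind is
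$\bigoplus_\alpha S(\h)e^\alpha$.

We have $[a_{-m},e^\beta_{-n}]=(a,\beta)e^\beta_{-m-n}$. So the image in
$S(\h)e^\alpha$ of the spaces of the second kind is the $S(\h)$-submodule
generated by the vectors $e^\beta_{-n}e^{\alpha-\beta}$ with $n\geq2$. In this
quotient
$$Y(e^\beta,z)e^{\alpha-\beta}=\pm z^{(\beta,\alpha-\beta)}\exp(z\beta)e^\alpha.$$
The coefficients of the positive powers of $z$ give exactly the vectors
$\beta^de^\alpha$ with $d\geq m(\alpha,\beta)$, up to nonzero scalars. \qed

\begin{lem}\label{design}
Let $X$ be a spherical $2m$-design in a Euclidean space $E$. Then the powers
$x^m$ with $x\in X$ span $S^m(E)$.
\end{lem}

\pf Let $f$ be a real homogeneous polynomial of degree $m$ which vanishes on
$X$. The average of $f^2$ over the sphere equals its average over $X$, which
is zero. So $f=0$. \qed

\medskip

We use the following properties of the Leech lattice (see \cite{CS} and
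\cite{DGS}).

\begin{thm}\label{leech}
(a) The numbers of vectors of norm $2,4,6,8$ in $\Lambda$ are $0$, $196560$,
$16773120$, $398034000$. Every coset of $2\Lambda$ contains a vector of norm at
most $8$.

(b) Let $\alpha\in\Lambda$ have norm $2r$ with $r\in\{0,2,3,4\}$. Let
$X_\alpha$ be the set of vectors $\beta-\frac12\alpha$, where $\beta\in\Lambda$
has norm $4$ and $(\alpha,\beta)=r$. Then $X_\alpha$ is a spherical
$(11-2r)$-design in $\alpha^\perp$. It has $196560$, $4600$, $552$, $46$
points, respectively.
\end{thm}

\section{Proof of the main theorems}

{\bf Proof of Theorem \ref{mt1}:} Let $V=V^\natural$. Since $V_1=0$, a nonzero
product $a_{-2}b$ of homogeneous vectors which has weight at most $4$ must have
$b\in\C\1$. Thus
$$R_n=V_n/L(-1)V_{n-1}\qquad(n\leq4),$$
and $K_n$ is the kernel of $L(1)$ on $V_n$. So $K_2=V_2$ and $K_3=P_3$. The
space $K_4$ is the sum of $P_4$, a line in $V\<0\>$ and $DP_2$, where $D$ is
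the operator (\ref{level2}) with $h=2$. Theorem \ref{known}(b) now gives the
stated decomposition of $R_n$ for $n\leq4$.

We next show that $R_4=R_2R_2$. Let $u\in K_4$ be orthogonal to all $y_{-1}x$
with $x,y\in V_2$. Taking $y=\omega$ gives $L(2)u=0$, so $u\in P_4$. By Lemma
\ref{dual}(c) we have $o(u)V_2=0$. Hence $u=0$, as $s_4\neq0$. In the same way,
a vector of $K_3=P_3$ orthogonal to all $y_0x$ is zero, as $s_3\neq0$. So
$R_3=\{R_2,R_2\}$.

Let $S=V_2\cup V_3$. The space $W(S)$ is stable under $L(-1)$. It contains
$V_4$, because $R_4=R_2R_2$. By Theorem \ref{vanish}, $V_5$ is spanned by
$L(-1)V_4$ and the vectors $x_{-2}y$ with $x,y\in V_2$. So $W(S)$ also contains
$V_5$. For $a,b\in S$ and $j\geq0$, the vector $a_jb$ has weight at most $5$.
Since $V_2$ generates $V$, Lemma \ref{closed} shows that $S$ strongly generates
$V$.

Therefore $R$ is generated by $R_2$ and $R_3$. A monomial in these generators
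of degree at least $5$ has a factor of degree $2+3$, $3+3$ or $2+2+2$. Such a
factor vanishes by Theorem \ref{vanish}. Hence $R_n=0$ for $n\geq5$, and
$$\dim R=1+196884+21296876+842806210=864299971.$$
This proves (a). The augmentation ideal of $R$ modulo its square is
$R_2\oplus R_3$, so the rest of (b) follows from Theorem \ref{li}.

For (c), let $U\subset K_4$ be the annihilator of $\{R_2,R_3\}$. It is an
$\M$-submodule of $K_4\cong\chi_1\oplus\chi_2\oplus\chi_4$. It contains the
trivial summand, because $R_2\otimes R_3$ has no trivial constituent. By Lemma
\ref{dual}(c),
\begin{equation}\label{ann}
(x,Y(u,z)y)=0\qquad\text{for }u\in U,\ x\in P_3,\ y\in V_2.
\end{equation}
We show that neither of the other two summands satisfies (\ref{ann}).

Since $R_3=\{R_2,R_2\}$ and $\bar\omega$ is Poisson central, there are
$v,y\in P_2$ and $x\in P_3$ with $(x,v_0y)\neq0$. Lemma \ref{ward} with $i=3$
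and $j=2$ gives
$$\varphi(Dv)=\Big(3-\frac3{10}\cdot2\Big)\varphi(v)\neq0.$$
So $DP_2$ is not contained in $U$.

Now let $u\in U\cap P_4$ and $w\in P_4$. Taking adjoints in (\ref{ann}) gives
$u(1)P_3=0$. Let $y\in V_2$. We have $L(1)w(-1)y=4o(w)y$, and $L(1)L(-1)=4$ on
$V_2$. Hence
$$w(-1)y\in L(-1)o(w)y+P_3.$$
Since $[u(1),L(-1)]=4o(u)$ and $u(1)V_2=0$, it follows that
$u(1)w(-1)y=4o(u)o(w)y$. Taking traces and using Proposition \ref{traces}, we
get $2488\<u,w\>=216\<u,w\>$. So $u=0$.

Thus $U=\chi_1$ and $\{R_2,R_3\}=\chi_2\oplus\chi_4$. All brackets other than
$\{R_2,R_2\}$ and $\{R_2,R_3\}$ vanish by degree. Therefore
$$\dim R/\{R,R\}=1+196884+1=196886.$$
The Poisson center is a graded $\M$-submodule which contains $R_0$,
$\bar\omega$ and $R_4$. It contains neither of the two remaining irreducible
summands $\chi_2\subset R_2$ and $R_3$, since these have nonzero brackets. This
completes the proof. \qed

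\bigskip

{\bf Proof of Theorem \ref{mt2}:} Let $\alpha\in\Lambda$ have norm $2r$.
Suppose first that $r>4$. By Theorem \ref{leech}(a) there is $\beta\neq0$ such
that $\alpha-2\beta$ is shorter than $\alpha$. Then
$(\beta,\beta)<(\alpha,\beta)$, so $m(\alpha,\beta)=0$. By Lemma \ref{lattice},
$R(V_\Lambda)^\alpha=0$.

Now let $r\leq4$. If $\alpha\neq0$, the choice $\beta=\alpha$ contributes the
generator $\alpha$ of $I_\alpha$. For $\beta\neq0,\alpha$ we have
$$2\big((\beta,\beta)-(\alpha,\beta)\big)
=(\beta,\beta)+(\alpha-\beta,\alpha-\beta)-2r\geq8-2r.$$
So $m(\alpha,\beta)\geq5-r$, with equality for the vectors $\beta$ which define
$X_\alpha$. By Theorem \ref{leech}(b) and Lemma \ref{design}, the $(5-r)$-th
powers of these vectors span $S^{5-r}(\h/\C\alpha)$. Hence
$$R(V_\Lambda)^\alpha\cong\bigoplus_{d=0}^{4-r}S^d(\h/\C\alpha).$$
In particular $R(V_\Lambda)$ vanishes above weight $4$. Its dimensions in
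weights $0$ and $1$ are $1$ and $24$. In weights $2,3,4$ they are
\begin{align*}
300+196560&=196860,\\
2600+23\cdot196560+16773120&=21296600,\\
17550+276\cdot196560+23\cdot16773120+398034000&=838083870,
\end{align*}
as claimed. \qed

\bigskip

We end with an application of Theorem \ref{mt1}. The module of elliptic
coinvariants $C_{\rm ell}(V)$ of \cite{Z}, \cite{SYZ} is the quotient of
$V\otimes\C[E_4,E_6]$ by the submodule generated by the vectors $a_0b$ and
${\rm Res}_z\,\wp(z)Y(a,z)b$. It is a graded module, and its fiber at
$E_4=E_6=0$ is $R(V)/\{R(V),R(V)\}$. For $V^\natural$ the space of genus one
one-point functions is one dimensional. Theorem \ref{mt1}(c) gives the size of
the jump at the cuspidal cubic.

\begin{cor}
A minimal homogeneous generating set of the $\C[E_4,E_6]$-module
$C_{\rm ell}(V^\natural)$ has one element of weight $0$, $196884$ elements of
weight $2$ and one element of weight $4$.
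\end{cor}

\pf Apply the graded Nakayama lemma and Theorem \ref{mt1}. \qed

\end{document}
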